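# Connecting k points in random interlacements: all patterns and sharp probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin and Tykesson determined how many trajectories are needed to connect any $k$ points of the random interlacement on $\mathbb Z^d$. We strengthen their theorem in two ways. First, we determine exactly which finite intersection patterns can be built on every tuple of trajectories. This answers a question of Hutchcroft and Peres. Second, for all $k$, all $n$ and all positions of $k$ points, we determine up to constant factors the probability that $n$ trajectories connect the points. Both results hold on all transient transitive graphs of polynomial growth. The first needs only two-sided polynomial bounds on the volume and the Green function.

## 1. Introduction

### Previous results

Let $\omega$ be Sznitman's Poisson process of trajectories at level $u>0$ [Sz1], and let $\mathcal I^u$ be the union of their traces. The *intersection graph* has vertex set $\omega$, two trajectories being adjacent if they share a point. Points $x_1,\dots,x_k$ are *$n$-connected* if they are covered by at most $n$ trajectories that span a connected subgraph. Write $p_n(x)$ for the probability of this event.

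On $\mathbb Z^d$, Ráth and Sapozhnikov [RS] and Procaccia and Tykesson [PT] proved that any two points of $\mathcal I^u$ are $\lceil d/2\rceil$-connected, and that this is optimal. Their estimates also give the order of $p_n$ for $k=2$. Lacoin and Tykesson [LT] showed that for $k$ points and $d\ge5$ the optimal number is
$$n(k,d)=\lceil d(k-1)/2\rceil-(k-2).$$
For $n<n(k,d)$ their Proposition 4.1 gives $p_n(x)\le C_\varepsilon(\min_{i\ne j}|x_i-x_j|)^{-1+\varepsilon}$. Vanhaelewyn [Va] recently proved the analogous results for branching interlacements.

Hutchcroft and Peres [HP] classified the "ubiquitous" subgraphs of the component graph of the uniform spanning forest. Citing [LT], they asked which finite graphs with boundary are ubiquitous for random interlacements on $\mathbb Z^d$, $d\ge3$ [HP, Question 6.3]. To my knowledge this question has remained open, as has the order of $p_n(x)$ for general $k$ and $n$.

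### Setting

Let $G$ be an infinite connected graph of bounded degree, with closed balls $D(x,r)$ and simple random walk Green function $g$. Put $\langle x,y\rangle=\max(1,\operatorname{dist}(x,y))$. We assume throughout that, for some real numbers $0<a<d$,
$$|D(x,r)|\asymp r^d\quad(r\ge1),\qquad g(x,y)\asymp\langle x,y\rangle^{-a}.\tag{1}$$
This holds with $a=d-2$ on $\mathbb Z^d$, $d\ge3$, and on every transitive graph of polynomial growth of degree $d\ge3$ ([HS]; see [HP, §2]). Fractal examples with other exponents appear in [Sz2].

The interlacement $\omega$ on $G$ is a Poisson process with intensity $u\nu$ on doubly infinite paths modulo time shift [Sz1, Te]. We use only the following property of $\nu$.

**(I)** The trajectories visiting $x$ have $\nu$-mass $\operatorname{cap}(\{x\})\asymp1$. Under the normalised restriction of $\nu$ to them, the path after the first visit to $x$ is a simple random walk from $x$.

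Constants $c,C$, and those implicit in $\asymp$, may depend on $G$, $u$ and finite combinatorial data such as $k$, $n$ or a pattern. They never depend on positions or radii.

### New results

A *pattern* $H=(V,B,E)$ consists of a finite set $V$, a nonempty *boundary* $B\subseteq V$, and a finite family $E$ of subsets of $V$ of size at least two, called *edges*. Graphs are the case where all edges have size two. Vertices outside $B$ are *interior*.

Given distinct trajectories $(\gamma_b)_{b\in B}$ of $\omega$, a *realisation* of $H$ is an extension to distinct trajectories $(\gamma_v)_{v\in V}$ of $\omega$ such that, for each edge $e$, the trajectories $\gamma_v$, $v\in e$, have a common point. Following [HP], $H$ is *faithfully ubiquitous* if it has a realisation at every tuple of distinct trajectories. It is *ubiquitous* if this holds when interior trajectories may coincide with each other or with boundary ones. A *quotient* of $H$ is obtained by identifying vertices, never two boundary vertices, and deleting edges that shrink to one vertex.

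For $F\subseteq E$, let $V(F)$ be the union of the edges in $F$, and set
$$\operatorname{cost}(F)=\min_{\mathcal Q}\sum_{Q\in\mathcal Q}\bigl(a|V(Q)|-d\bigr),\qquad \eta(F)=\operatorname{cost}(F)-a|V(F)\setminus B|.$$
The minimum is over partitions $\mathcal Q$ of $F$, and $\operatorname{cost}(\emptyset)=0$. Call $H$ *admissible* if $\eta(F)\le0$ for every $F\subseteq E$.

**Theorem 1.** Assume (1) and let $u>0$.

1. An admissible pattern is almost surely faithfully ubiquitous.
2. Take finitely many non-admissible patterns with boundary $\{1,\dots,k\}$. Almost surely there are $x_1,\dots,x_k\in\mathcal I^u$ such that no trajectory visits two of them, and none of the patterns has a realisation at any tuple with $x_i\in\gamma_i$ for all $i$. In particular, a non-admissible pattern is almost surely not faithfully ubiquitous.
3. A pattern is almost surely ubiquitous if it has an admissible quotient, and almost surely not ubiquitous otherwise.

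For graphs and $a=d-2$, this answers the question of Hutchcroft and Peres. The case of trees already contains the theorem of [LT], and identifies every tree that always suffices to make the connection.

**Corollary 2.** Assume (1).

1. A tree is admissible if and only if each subtree with $j$ boundary vertices has at least $(j-1)a/(d-a)$ edges, for every $j$.
2. Put $\lambda=\max(1,a/(d-a))$ and $n(k)=1+\lceil\lambda(k-1)\rceil$. Almost surely any $k$ trajectories lie in a connected set of at most $n(k)$ trajectories, so any $k$ points of $\mathcal I^u$ are $n(k)$-connected. Almost surely some $k$ points of $\mathcal I^u$ are not $(n(k)-1)$-connected.

On $\mathbb Z^d$ with $d\ge5$, $n(k)=n(k,d)$. Our second theorem describes what happens below this threshold.

**Theorem 3.** Assume (1) with an integer $d\ge3$ and $a=d-2$. Fix $k\ge2$ and $n\ge1$. For $d\ge4$, define integers $q,s$ by
$$2(n-1)=qa+s,\qquad 0\le s<a.$$
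For $d=3$, put $q=n-1$ and $s=0$. Let $r_1\ge\dots\ge r_{k-1}$ be the edge lengths of a minimal spanning tree of $x_1,\dots,x_k$ for the lengths $\langle x_i,x_j\rangle$.

If $q\ge k-1$, which means $n\ge n(k)$, then $p_n(x)\asymp1$. Otherwise, uniformly in $x\in G^k$,
$$p_n(x)\asymp\begin{cases}\Lambda& s\text{ even},\\[1mm] \Lambda\left(\dfrac1{r_{q+1}}+\dfrac{r_{q+1}}{r_q}\right)& s\text{ odd},\end{cases}\qquad\text{where}\quad\Lambda=r_{q+1}^{\,s}\prod_{i=q+1}^{k-1}r_i^{-a}.$$

Note that $s$ is odd exactly when $d\ge5$ and both $d$ and $q$ are odd. In that case two strategies compete, with a crossover at $r_q=r_{q+1}^2$. For example, three points of $\mathbb Z^5$ satisfy $p_3\asymp r_2^{-3}+(r_1r_2)^{-1}$. If $d\ge4$, $n<n(k)$ and all distances are of order $R$, then $p_n\asymp R^{2(n-1)-(d-2)(k-1)}$.

### Ideas taken from elsewhere

The criterion in Theorem 1 is that of [HP] with $d-4$ replaced by $a$. The ideas of merging edges optimally, and of combining a multiscale first moment with a second moment, also come from that paper. Hutchcroft and Peres expected a different picture for interlacements, on the grounds that multipoint probabilities would not be a power of the *spread* of [BKPS]. Lemma 4 shows that, up to constants, they are.

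The Mecke formula is used for such problems in [RS], and diagrammatic sums in [LT]. Lemma 5 is a form of power counting for Feynman diagrams, with a condition that excludes logarithms. The trees in Section 5 resemble the balanced trees of [BC].

## 2. Preliminaries

We use the multivariate Mecke formula [LP, Theorem 4.4]. For measurable $\Phi\ge0$,
$$\mathbb E\sum_{\gamma_1,\dots,\gamma_m\in\omega\text{ distinct}}\Phi\bigl(\gamma_1,\dots,\gamma_m,\omega\setminus\{\gamma_1,\dots,\gamma_m\}\bigr)=u^m\int\mathbb E\,\Phi(\gamma_1,\dots,\gamma_m,\omega)\,d\nu^{\otimes m}.$$

Let $z=(z_1,\dots,z_\ell)$ be a tuple of points, with repetitions allowed. Its *spread* $\langle z\rangle$ is the minimum, over spanning trees on the indices, of the product of the edge lengths $\langle z_i,z_j\rangle$. If $r_1\ge\dots\ge r_{\ell-1}$ are the lengths in a minimal spanning tree, Kruskal's algorithm shows that $\langle z\rangle=\prod r_i$. It also shows that the graph joining $i,j$ when $\langle z_i,z_j\rangle\le t$ has $1+\#\{i:r_i>t\}$ components.

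Let $W(z)$ be the set of paths that visit every point of $z$, and let $\mathbf P_x$ be the law of the walk from $x$.

**Lemma 4.**

- (a) For any further point $y$, $\langle z,y\rangle\asymp\langle z\rangle\min_i\langle z_i,y\rangle$.
- (b) The points of $z$ can be ordered, starting from any prescribed one, and the steps between consecutive points can be labelled $1,\dots,\ell-1$, so that step $i$ has length at most $\ell r_i$.
- (c) $\nu(W(z))\asymp\mathbf P_{z_1}(W(z))\asymp\langle z\rangle^{-a}$.

*Proof.* (a) This is [BKPS, Lemma 2.6]. For the upper bound, attach $y$ as a leaf. For the lower bound, take an optimal tree for $(z,y)$ and let $y'$ be the closest tree-neighbour of $y$. Reattach all other neighbours of $y$ to $y'$. This at most doubles each length and makes $y$ a leaf.

(b) Delete a longest edge of a minimal spanning tree. Order the two parts inductively and concatenate them, beginning with the part containing the prescribed point. The new step has length at most $\ell r_1$.

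(c) We have $\mathbf P_x(\text{visit }y)=g(x,y)/g(y,y)\asymp\langle x,y\rangle^{-a}$. For the upper bounds, sum over the order of first visits and use (I) and the strong Markov property. Each order defines a spanning tree. For the lower bounds, require successive visits in the order given by (b). ∎

For integers $j\ge0$, put $\Psi_j(R)=R^{(d-aj)_+}$ if $aj\ne d$, and $\Psi_j(R)=\log(2R)$ if $aj=d$. Summing over dyadic shells gives
$$\sum_{y\in D(x,2R)}\langle x,y\rangle^{-aj}\le C\,\Psi_j(R)\qquad(R\ge1).\tag{2}$$
Under $\nu$, the number of points of $D(x,r)$ visited by a trajectory has integral $\asymp r^d$. By Lemma 4(c) and (2), its square has integral at most $Cr^{2d-a}$. Cauchy–Schwarz gives
$$\nu\bigl(\text{trajectories meeting }D(x,r)\bigr)\ge cr^a.\tag{3}$$
In particular $\omega$ is infinite, while only finitely many of its trajectories meet any finite set.

## 3. Two moment estimates

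A *diagram* consists of a finite set $V$ of *roles*, a finite family $F$ of nonempty subsets of $V$ called edges, and a map $\tau:\{1,\dots,k\}\to V$. Its *slots* are the *terminals* $1,\dots,k$ together with the edges. The slots of role $v$ form the set
$$A_v=\tau^{-1}(v)\cup\{e\in F:v\in e\},$$
which we assume nonempty. The diagram *occurs at* $x\in G^k$ if there are points $z_\alpha$ indexed by the slots, with $z_i=x_i$ for the terminals, and distinct trajectories $\gamma_v\in\omega\cap W(z_{A_v})$.

### The first moment

Let $\pi$ be a partition of the slots. A block is *rooted* if it contains a terminal, and *free* otherwise. Let $N(\pi)+1$ be the number of rooted blocks, $f(\pi)$ the number of free blocks, and $h_v(\pi)$ the number of blocks meeting $A_v$. Define
$$\phi(\pi)=a\sum_{v\in V}(h_v(\pi)-1)-d\,f(\pi).$$
Let $U$ be the set of roles $v$ for which $A_v$ meets a rooted block. Then $\sum_v h_v\ge|U|+\sum_{Q\text{ free}}|V(Q)|$, so
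$$\phi(\pi)\ge\sum_{Q\text{ free}}\bigl(a|V(Q)|-d\bigr)-a|V\setminus U|.\tag{4}$$

**Lemma 5.** Let $\theta_0=0$ and $\theta_1,\dots,\theta_{k-1}\in\mathbb R$. Suppose that, for each $N$, all partitions with $N(\pi)=N$ satisfy $\phi(\pi)\ge\theta_N$, and those attaining equality all have the same number of free blocks. Then
$$\mathbb P(\text{the diagram occurs at }x)\le C\prod_{i=1}^{k-1}r_i^{-(\theta_i-\theta_{i-1})},$$
where $r_1\ge\dots\ge r_{k-1}$ are the minimal spanning tree lengths of $x$.

*Proof.* Let $f_N$ be the common number of free blocks in the hypothesis, or $0$ if equality never occurs. The one-block partition shows that $f_0=0$. There are finitely many partitions, so for some $\varepsilon>0$,
$$\phi(\pi)\ge\theta_{N(\pi)}+\varepsilon\mathbf 1\{f(\pi)\ne f_{N(\pi)}\}.\tag{5}$$
By the Mecke formula and Lemma 4(c), the probability is at most $C\sum_z\prod_v\langle z_{A_v}\rangle^{-a}$.

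Let $L$ be the number of slots. For $j\ge0$, let $\pi_j(z)$ be the partition into components of the graph joining $\alpha,\alpha'$ when $\langle z_\alpha,z_{\alpha'}\rangle\le2^j$. These partitions coarsen as $j$ grows, and eventually have one block. Fix a sequence $(\pi_j)$ that arises in this way.

Order the slots with the terminals first. For an edge $e$, let $j_e$ be the least $j$ such that $e$ is not first in its block of $\pi_j$. Given the earlier positions, $z_e$ lies in a specified ball of radius $L2^{j_e}$. Also $\sum_e j_e=\sum_j f(\pi_j)$. Hence at most $C\prod_j2^{df(\pi_j)}$ tuples $z$ give this sequence.

Every spanning tree on $A_v$ has at least $h_v(\pi_j)-1$ edges longer than $2^j$. Hence $\langle z_{A_v}\rangle\ge c\prod_j2^{h_v(\pi_j)-1}$. The total contribution of the sequence is therefore at most
$$C\,2^{-\sum_j\phi(\pi_j)}.$$

Put $N_j=\#\{i:r_i>2^j\}$. Terminals in one block of $\pi_j$ are within distance $L2^j\le 2^{j+L}$ of each other, so $N_{j+L}\le N(\pi_j)\le N_j$. Thus $N(\pi_j)=N_j$ for all but at most $kL$ values of $j$. Let $t$ be the number of $j$ for which $\pi_j$ does not have exactly $N_j+1+f_{N_j}$ blocks; it is finite. By (5),
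$$\sum_j\phi(\pi_j)\ge\sum_j\theta_{N_j}+\varepsilon t-C=\sum_{i=1}^{k-1}(\theta_i-\theta_{i-1})\lceil\log_2r_i\rceil+\varepsilon t-C.$$

It remains to count sequences with a given $t$. Two such sequences have equally many blocks for all but at most $2t$ values of $j$. The number of blocks is nonincreasing in $j$. So, for each $m\le L$, the first times at which the two sequences have at most $m$ blocks differ by at most $2t$. A sequence is determined by these $L$ times and by its chain of distinct partitions. There are therefore at most $C(4t+1)^L$ such sequences. Since $\sum_t(4t+1)^L2^{-\varepsilon t}<\infty$, the lemma follows. ∎

### The second moment

Fix a diagram and $x\in G^k$. Give each slot a ball $D_\alpha=D(y_\alpha,R_\alpha)$, with $y_i=x_i$ and $R_i=0$ for terminals, and $R_e\ge1$ for edges. Assume that
$$\operatorname{dist}(y_\alpha,y_{\alpha'})\ge4\max(R_\alpha,R_{\alpha'})\qquad(\alpha\ne\alpha').\tag{6}$$

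Let $B\subseteq V$, possibly empty, and let $(\xi_v)_{v\in V}$ be independent point processes of paths. For $v\in B$, $\xi_v$ is a single path with law $\mu_v$. For $v\notin B$, it is Poisson with intensity $\mu_v$. Assume that, for $z,z'\in\prod_\alpha D_\alpha$,
$$\mu_v(W(z_{A_v}))\asymp\langle z_{A_v}\rangle^{-a},\qquad\mu_v(W(z_{A_v},z'_{A_v}))\le C\langle z_{A_v},z'_{A_v}\rangle^{-a}.\tag{7}$$
Put $\sigma_v=\langle y_{A_v}\rangle$ and
$$Z=\sum_{z\in\prod D_\alpha}\ \prod_{v\in V}\xi_v(W(z_{A_v})).$$

**Lemma 6.** We have $\mathbb EZ\asymp\prod_{e\in F}R_e^d\prod_{v\in V}\sigma_v^{-a}$ and
$$\mathbb EZ^2\le C\,\mathbb EZ\sum_{B\subseteq S\subseteq V}M_S,\qquad\text{where}\quad M_S=\prod_{v\notin S}\sigma_v^{-a}\prod_{e\in F}\Psi_{|e\cap S|}(R_e).$$

*Proof.* By (6), $\langle z_{A_v}\rangle\asymp\sigma_v$, which gives the first moment. Also by (6), the distance from $D_e$ to any other ball is at least the diameter of $D_e$. Adding the points of $z'$ one at a time in Lemma 4(a) gives
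$$\langle z_{A_v},z'_{A_v}\rangle\asymp\sigma_v\prod_{e\ni v}\langle z_e,z'_e\rangle.$$
For sets of paths $W,W'$,
$$\mathbb E[\xi_v(W)\xi_v(W')]=\mu_v(W\cap W')+\mathbf 1_{\{v\notin B\}}\mu_v(W)\mu_v(W').$$
Expand the product over $v$, and let $S$ be the set of roles for which the first term is chosen. The contribution of $(z,z',S)$ is at most
$$C\prod_{v\in V}\sigma_v^{-a}\prod_{v\notin S}\sigma_v^{-a}\prod_{e\in F}\langle z_e,z'_e\rangle^{-a|e\cap S|}.$$
Sum over $z'$ using (2), and then over $z$. ∎

We will combine this with $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$. To obtain the Poisson processes $\xi_v$, we colour the trajectories of $\omega$ independently and uniformly by the elements of $V$. Different roles then automatically use distinct trajectories.

## 4. Proof of Theorem 1

### Admissible patterns

For $F\subseteq E$ put
$$w(F)=\sum_{e\in F}(a|e|-d)-a|V(F)\setminus B|.$$
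Call a pattern *light* if $w(F)\le0$ for all $F\subseteq E$.

Suppose that $H$ is admissible, and let $\mathcal Q$ be a partition attaining $\operatorname{cost}(E)$. Every subfamily of $\mathcal Q$ is an optimal partition of its union, since otherwise $\mathcal Q$ could be improved. Hence the pattern with edges $(V(Q))_{Q\in\mathcal Q}$ is light. Its realisations are realisations of $H$. Part 1 therefore follows from the next statement.

**Proposition 7.** Let $H$ be light. Almost surely, for every tuple of distinct trajectories and every finite $K\subset G$, there is a realisation of $H$ whose interior trajectories avoid $K$.

*Proof.* We use induction on $|E|$. Infinitely many trajectories avoid $K$. So the case $E=\emptyset$ is clear, and in general we may discard interior vertices that lie in no edge.

**Step 1: reduction.** Suppose that $w(F)=0$ for some nonempty $F\subsetneq E$, and put $S=B\cup V(F)$. The pattern $(S,B,F)$ is light. So is $(V,S,E\setminus F)$, because in it a family $F'$ has weight $w(F\cup F')-w(F)\le0$. Applying the induction hypothesis to these two patterns in turn proves the claim. We may therefore assume that
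$$w(F)<0\qquad\text{whenever }\emptyset\ne F\subsetneq E.\tag{8}$$

**Step 2: a zero–one argument.** Let $(X^b)_{b\in B}$ be independent walks started at arbitrary points $x_b$, independent of $\omega$. Write $\mathbb P_x$ for the joint law. Let $\mathcal A_K$ be the event that there are points $z_e\notin K$, and distinct trajectories $(\gamma_v)_{v\notin B}$ of $\omega$ avoiding $K$, such that each $z_e$ is visited by $X^b$ for all $b\in e\cap B$ and by $\gamma_v$ for all $v\in e\setminus B$. Steps 3 and 4 will show that
$$\mathbb P_x(\mathcal A_K)\ge c>0\qquad\text{for all }x\text{ and all finite }K.\tag{9}$$

Assume this for now. The events $\mathcal A_K$ decrease in $K$, so $\mathcal A=\bigcap_K\mathcal A_K$ satisfies $\mathbb P_x(\mathcal A)\ge c$. The event $\mathcal A$ is unchanged if we delete finite initial segments of the walks, or delete all trajectories meeting a given finite set.

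Fix $o\in G$. Let $\mathcal F_j$ be generated by the first $j$ steps of the walks and by the trajectories meeting $D(o,j)$. The Markov property and Poisson independence give
$$\mathbb P_x(\mathcal A\mid\mathcal F_j)=\mathbb P_{(X^b_j)_{b\in B}}(\mathcal A)\ge c.$$
By Lévy's zero–one law the left side tends to $\mathbf 1_{\mathcal A}$. Hence $\mathbb P_x(\mathcal A)=1$.

By (I) and the Mecke formula, the expected number of tuples of distinct trajectories with $x_b\in\gamma_b$ for which the proposition fails is zero. A union over the countably many $x$ gives the proposition.

**Step 3: proof of (9), except in one case.** Use the diagram with roles $V$, edges $E$, and one terminal at $x_b$ for each role $b\in B$. Take a large integer $R$ such that $K$ and all $x_b$ lie in $D(o,R/2)$. Put $R_e=R$, and place the centres $y_e$ at distances $10R,20R,\dots$ along a geodesic ray from $o$. Then (6) holds.

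For $b\in B$, let $\xi_b$ be the walk $X^b$. For $v\notin B$, let $\xi_v$ consist of the trajectories of colour $v$ that avoid $K$. By Lemma 4(a) and (c), avoiding $K$ removes a proportion at most $C|K|R^{-a}$ of the mass of $W(z_{A_v})$. So, once $R$ is large, (7) holds with constants independent of $x$ and $K$. Moreover $Z>0$ implies $\mathcal A_K$.

We have $\sigma_v\asymp R^{\deg v}$ for $v\in B$, and $\sigma_v\asymp R^{\deg v-1}$ otherwise. Given $B\subseteq S\subseteq V$, let $E_+$ and $E_0$ be the families of edges with $a|e\cap S|>d$ and $a|e\cap S|=d$ respectively. Since $\sum_{v\in S}\deg v=\sum_e|e\cap S|$, Lemma 6 gives
$$\frac{M_S}{\mathbb EZ}\asymp R^{\chi(S)}(\log 2R)^{|E_0|},\qquad\chi(S)=\sum_{e\in E}(a|e\cap S|-d)_+-a|S\setminus B|.$$
For any $F\subseteq E$ we have $\sum_{e\in F}|e\setminus S|+|S\setminus B|\ge|V(F)\setminus B|$. Consequently
$$\chi(S)\le w(F)\qquad\text{whenever }E_+\subseteq F\subseteq E_+\cup E_0.$$
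There are three cases.

- If $E_0=\emptyset$, then $\chi(S)\le0$ and there is no logarithm.
- If $E_0\ne\emptyset$ and $|E|\ge2$, take $F=E_+$ if this is nonempty, and otherwise a single edge of $E_0$. Then $\chi(S)<0$ by (8).
- If $E=E_0=\{e\}$, then $\chi(S)=-a|S\setminus B|$, which is negative unless $S=B$.

Thus $\mathbb EZ^2\le C(\mathbb EZ)^2$, and (9) follows, unless $E=\{e\}$ and $a|e\cap B|=d$.

**Step 4: the case $E=\{e\}$ with $a|e\cap B|=d$.** Keep the same $\xi_v$. Put $\Delta=D(o,R^2)\setminus D(o,R)$ and
$$Z=\sum_{z\in\Delta}\prod_{v\in e}\xi_v(W(z)).$$
By (1), there is a constant $M$ with $|D(o,Mr)\setminus D(o,r)|\ge r^d$ for all $r\ge1$. So for large $R$,
$$\mathbb EZ\ge c\sum_{z\in\Delta}\langle o,z\rangle^{-d}\ge c\log R.$$
The Poisson factors have bounded second moments. If $z,z'\in\Delta$ and $\langle o,z\rangle\le\langle o,z'\rangle$, each walk visits both points with probability at most $C\langle o,z\rangle^{-a}\langle z,z'\rangle^{-a}$. Therefore, by (2),
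$$\mathbb EZ^2\le C\sum_{z,z'\in\Delta}\langle o,z\rangle^{-d}\langle z,z'\rangle^{-d}\le C(\log R)^2.$$
This proves (9) in the remaining case. ∎

### Non-admissible patterns

Let $H$ be non-admissible, with $B=\{1,\dots,k\}$. Choose an inclusion-minimal $F\subseteq E$ with $\eta(F)>0$. Consider the diagram with roles $B\cup V(F)$, edges $F$, and $\tau(i)=i$. It occurs at $x$ whenever $H$ has a realisation with $x_i\in\gamma_i$ for all $i$.

Let $\pi$ be a partition of the slots, and let $F'$ be the family of edges in rooted blocks. Then $U=B\cup V(F')$. The free blocks, together with an optimal partition of $F'$, form a partition of $F$. So (4) gives
$$\phi(\pi)\ge\operatorname{cost}(F)-\operatorname{cost}(F')-a\bigl(|V(F)\setminus B|-|V(F')\setminus B|\bigr)=\eta(F)-\eta(F').$$
By minimality of $F$, we get $\phi(\pi)\ge0$, with strict inequality if $f(\pi)\ge1$.

We claim that $\phi(\pi)>0$ also whenever $N(\pi)=k-1$. Otherwise $f(\pi)=0$, the blocks have the form $\{i\}\cup F_i$, and every $h_v$ equals $1$. The sets $V(F_i)$ are then disjoint, and each contains at most one boundary vertex. Hence
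$$\operatorname{cost}(F)\le\sum_{i:F_i\ne\emptyset}\bigl(a|V(F_i)\setminus B|+a-d\bigr)\le a|V(F)\setminus B|,$$
contradicting $\eta(F)>0$. The claim also forces $k\ge2$, since the one-block partition has $\phi=0$.

Apply Lemma 5 with $\theta_N=0$ for $N<k-1$ and a sufficiently small $\theta_{k-1}=\delta>0$. This gives
$$\mathbb P(H\text{ has a realisation with }x_i\in\gamma_i\text{ for all }i)\le C\Bigl(\min_{i\ne j}\langle x_i,x_j\rangle\Bigr)^{-\delta}.\tag{10}$$

Now fix $r$ and take $k$ balls of radius $r$. By (3), they all meet $\mathcal I^u$ with probability at least $1-ke^{-cr^a}$. Let their mutual distances tend to infinity. By Lemma 4(c), the probability that some trajectory meets two of the balls tends to zero. By (10) and a union bound, so does the probability that one of the given patterns has a realisation with $\gamma_i$ meeting the $i$th ball for all $i$. The event in part 2 therefore has probability at least $1-ke^{-cr^a}$ for every $r$. This proves part 2.

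Finally, $H$ is ubiquitous exactly when, at each tuple, at least one of its finitely many quotients has a realisation. So part 3 follows from parts 1 and 2. ∎

## 5. Proof of Corollary 2

Put $\beta=d-a$. A nonempty set $Q$ of edges of a tree has $|V(Q)|\ge|Q|+1$. Hence
$$a|V(Q)|-d\ge a|Q|-\beta\ge(a-\beta)|Q|,$$
with equality for a single edge. So $\operatorname{cost}(F)=(a-\beta)|F|$, and $\eta$ is additive over the components of $F$. For connected nonempty $F$,
$$\eta(F)=a\bigl(|V(F)\cap B|-1\bigr)-\beta|F|.$$
This proves part 1.

For part 2, the case $k=1$ is trivial. For $k\ge2$ we construct an admissible tree with $k$ boundary vertices and $\lceil\lambda(k-1)\rceil$ edges. If $\lambda=1$, take a path on the boundary vertices.

If $\lambda>1$, put $t_0=0$ and $t_i=\lceil(\lambda-1)i\rceil-1$ for $1\le i\le k-1$. Take a path of interior vertices $0,\dots,t_{k-1}$, and attach a boundary leaf $b_i$ at $t_i$ for $0\le i\le k-1$. This tree has $k+t_{k-1}=\lceil\lambda(k-1)\rceil$ edges. Note that $(\lambda-1)i-1\le t_i\le(\lambda-1)i$. So a subtree with $j\ge2$ boundary leaves, whose extreme indices are $i<i'$, has at least
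$$j+t_{i'}-t_i\ge j+(\lambda-1)(j-1)-1=\lambda(j-1)$$
edges. The tree is therefore admissible. Theorem 1(1) and the monotonicity of $n(k)$ give the first assertion.

For the second, apply Theorem 1(2) to all non-admissible trees with $k$ boundary vertices and fewer than $n(k)$ vertices. Suppose the resulting points were $(n(k)-1)$-connected. No trajectory visits two of them, so a spanning tree of the connecting trajectories would realise a tree with $k$ boundary vertices and fewer than $\lambda(k-1)$ edges. No such tree exists if $\lambda=1$. If $\lambda>1$, it is non-admissible by part 1. Both cases give a contradiction. ∎

## 6. Proof of Theorem 3

### Upper bound

If $x$ is $n$-connected, then some diagram $(T,\tau)$ occurs at $x$, where $T$ is a tree on at most $n$ roles. There are finitely many such diagrams, so fix one. Call the roles in the image of $\tau$ *marked*. We may assume $q<k-1$.

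If $d=3$, discard all edges and all unmarked roles. At most $n$ roles remain and there are no free blocks, so $\phi(\pi)\ge(N(\pi)+1-n)_+$. Lemma 5 gives the bound $C\prod_{i\ge n}r_i^{-1}=C\Lambda$.

Now let $d\ge4$. For $F\subseteq E(T)$, let $\kappa(F)$ be the number of components of $(V(T),F)$ that contain a marked role. Choose $F$ minimising $2|F|+a\kappa(F)$, and inclusion-minimal among the minimisers. Write $m=|F|$ and $\kappa=\kappa(F)$. Comparing $F$ with $E(T)$ and with its own subsets gives
$$2m+a(\kappa-1)\le2(n-1)=qa+s,\tag{11}$$
$$a(\kappa(F')-\kappa)>2|F\setminus F'|\qquad(F'\subsetneq F).\tag{12}$$
By (12), components without a marked role are isolated vertices. Discard them. What remains is a forest $(V,F)$ with $\kappa$ components, and its diagram occurs whenever $(T,\tau)$ does.

**Claim.** Let $\pi$ be a partition of the slots of this diagram, and write $N=N(\pi)$, $f=f(\pi)$.

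- (i) $\phi(\pi)=at-2f$ for an integer $t\ge N+1-\kappa$.
- (ii) $\phi(\pi)\ge0$, with strict inequality if $f\ge1$.

For (i), put $t=\sum_v(h_v-1)-f$. The identity follows from $d=a+2$. Consider the bipartite graph joining each role $v$ to the blocks that meet $A_v$. It has $\sum_vh_v$ edges, $|V|+N+1+f$ vertices, and at most $\kappa$ components. Hence $\sum_vh_v\ge|V|+N+1+f-\kappa$, which is the bound on $t$.

Statement (ii) is clear if $f=0$. Otherwise let $F'\subsetneq F$ be the set of edges in rooted blocks. Each free block $Q$ is a forest, so $|V(Q)|\ge|Q|+1$. Then (4) gives
$$\phi(\pi)\ge a\bigl(|F\setminus F'|-|V\setminus U|\bigr)-2f.$$
The forest $(V,F')$ has $\kappa+|F\setminus F'|$ components, and each role outside $U$ is an unmarked isolated vertex of it. So $\kappa(F')\le\kappa+|F\setminus F'|-|V\setminus U|$. Using $f\le|F\setminus F'|$ and (12), we obtain
$$\phi(\pi)\ge a(\kappa(F')-\kappa)-2|F\setminus F'|>0.$$
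This proves the claim.

By (i), the bound $f\le m$, and (11),
$$\phi(\pi)\ge a(N+1-\kappa)-2m\ge a(N-q)-s,\tag{13}$$
and the first inequality is strict unless $f=m$. So Lemma 5 applies with
$$\theta_N=0\quad(N\le q),\qquad\theta_N=a(N-q)-s\quad(N>q).$$
Indeed, equality forces $f=0$ in the first range and $f=m$ in the second. The resulting bound is $C\Lambda$, which settles the case of even $s$.

Suppose that $s$ is odd. Then $a$ and $q$ are odd, and in particular $q\ge1$. By (11), $\kappa\le q+1$.

*Case $\kappa=q+1$.* Then (11) gives $2m\le s$, hence $2m\le s-1$. The second inequality in (13) improves by $1$. So we may increase $\theta_N$ by $1$ for every $N>q$, and Lemma 5 gives $C\Lambda/r_{q+1}$.

*Case $\kappa\le q$.* Consider partitions with $N=q$. They have $t\ge q+1-\kappa\ge1$. So $\phi>0$, by (i) if $f=0$ and by (ii) otherwise. Since $\phi$ is an integer, $\phi\ge1$. If $\phi=1$, then by (11),
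$$at=2f+1\le2m+1\le a(q+1-\kappa)+s+1\le a(q+2-\kappa).$$
Thus $t$ is the unique odd element of $\{q+1-\kappa,\ q+2-\kappa\}$, and this determines $f$. We may therefore raise $\theta_q$ to $1$, leaving the other $\theta_N$ unchanged. Lemma 5 gives $C\Lambda r_{q+1}/r_q$.

Summing over $(T,\tau)$ proves the upper bound.

### Lower bound

**Lemma 8.** Let $0\le j\le k-1$. For $j<i\le k-1$, let $m_i\ge0$ be integers with $2m_i<a$. If $\lceil\lambda j\rceil+\sum_i m_i\le n-1$, then
$$p_n(x)\ge c\prod_{i=j+1}^{k-1}r_i^{2m_i-a}.$$

*Proof.* **The diagram.** By Lemma 4(b), arrange the terminals along an abstract path whose step labelled $i$ has length at most $kr_i$. Delete the steps labelled $1,\dots,j$, leaving $j+1$ paths. For $i>j$, insert $m_i$ new slots into step $i$, dividing it into $m_i+1$ *links*.

Cut the paths at every new slot, keeping that slot in both pieces. The pieces are the roles, and $A_v$ is the set of slots on the piece $v$. There are $j+1+\sum m_i$ roles, and each new slot is an edge joining two of them. The links of step $i$ belong to $m_i+1$ different roles. Call this set of roles $V_i$.

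**The balls.** Give each new slot in step $i$ the radius $r_i$. We choose the centres in increasing order of radius. Let $L$ be the total number of slots. For a slot in step $i$, consider the points at distances $10r_i,20r_i,\dots,10Lr_i$ along a geodesic ray from an endpoint of that step. Each terminal or earlier centre is within $4r_i$ of at most one of these $L$ candidates. So some candidate is farther than $4r_i$ from all of them, and we choose it.

Now (6) holds, and each link of step $i$ has length at most $Cr_i$. We claim that
$$c\prod_{i:\,v\in V_i,\ m_i\ge1}r_i\ \le\ \sigma_v\ \le\ C\prod_{i:\,v\in V_i}r_i.\tag{14}$$
The upper bound holds because the links of $v$ form a spanning tree of $A_v$. For the lower bound, suppose first that $A_v$ contains a terminal. Then $v$ has one new slot for each index in the left product. Add these slots to its terminals one at a time, using Lemma 4(a) and (6). If $A_v$ contains no terminal, then $v$ is a single link between two new slots of one step, and (6) applies directly.

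**The moments.** Apply Lemma 6 with $B=\emptyset$, letting $\xi_v$ be the trajectories of colour $v$. By (14),
$$\mathbb EZ\ge c\prod_{i>j}r_i^{dm_i-a(m_i+1)}=c\prod_{i>j}r_i^{2m_i-a},$$
and
$$M_S\le C\prod_{i:\,m_i\ge1}\Bigl(r_i^{-a|V_i\setminus S|}\prod_{e\text{ in step }i}\Psi_{|e\cap S|}(r_i)\Bigr).$$
If some $m_i\ge1$, then $a\ge3$, so $\Psi_0(r)=r^{a+2}$, $\Psi_1(r)=r^2$ and $\Psi_2(r)=1$.

List $V_i$ in path order. Consider a maximal run of $\ell$ consecutive roles outside $S$, and let $\ell'\le m_i$ be the number of new slots of step $i$ incident to it. Exactly $\ell-1$ of these slots have both roles outside $S$. So the run contributes
$$-a\ell+a(\ell-1)+2\ell'\le2m_i-a<0$$
to the exponent of $r_i$. Slots with both roles in $S$ contribute nothing. Hence $M_S\le C$ for all $S$. It follows that $\mathbb EZ^2\le C\,\mathbb EZ$, and so $\mathbb P(Z>0)\ge c\,\mathbb EZ$.

**Joining the groups.** On $\{Z>0\}$, the points are covered by $j+1$ connected groups containing $j+1+\sum m_i$ trajectories in all. Choose one trajectory from each group. By Corollary 2, almost surely these $j+1$ trajectories lie in a connected set of at most $1+\lceil\lambda j\rceil$ trajectories. The total number used is at most $1+\lceil\lambda j\rceil+\sum m_i\le n$. ∎

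Recall that $\lambda=a/2$ for $d\ge4$, and $\lambda=1$ for $d=3$. If $q\ge k-1$, Lemma 8 with $j=k-1$ gives $p_n\ge c$. Otherwise make the following choices, with all unlisted $m_i$ equal to zero.

| Case | $j$ | Values of $m_i$ | Lower bound |
|---|---|---|---|
| $s$ even | $q$ | $m_{q+1}=s/2$ | $c\Lambda$ |
| $s$ odd | $q$ | $m_{q+1}=(s-1)/2$ | $c\Lambda/r_{q+1}$ |
| $s$ odd | $q-1$ | $m_q=(a-1)/2,\ m_{q+1}=(s+1)/2$ | $c\Lambda r_{q+1}/r_q$ |

In each row $\lceil\lambda j\rceil+\sum m_i=n-1$. In the last row $s+1<a$, because $s<a$ and both are odd. These bounds match the upper bounds, which proves Theorem 3. ∎
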